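\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Index and nullity]{Index and nullity \\ of the Lawson tori and Klein bottles}
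\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the index and nullity of Lawson's minimal tori and Klein bottles $\tau_{m,k}$ in the round three-sphere for all coprime $m>k\ge1$.
The nullity is $5$, also on every finite cover, so these surfaces have no exceptional Jacobi fields and are isolated.
The index is an explicit function of $m$ and of the integer part of a number $\ell(m,k)$, which we prove to be transcendental.
We also determine the Willmore index and nullity of every $\tau_{m,k}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\subsection*{General framework}

The closed minimal surfaces in $\Sph^3$ whose index and nullity are known exactly form a short list.
It includes the great sphere, the Clifford torus (see \cite{urbano}), the Otsuki tori \cite{MP},
the Lawson surfaces $\xi_{\gamma,1}$ \cite{KW} (see also \cite{KS}),
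and the equator-poles doublings of large genus \cite{KZ}.

Besides the embedded surfaces $\xi_{m,k}$, Lawson introduced in \cite[Section 7]{Lawson} a family of immersed minimal surfaces $\tau_{m,k}$ ruled by great circles.
For coprime positive integers $m,k$, the surface $\tau_{m,k}$ is parametrized by
\begin{equation}
\label{EX}
X(x,y):=\big(e^{\ii mx}\cos y,\ e^{\ii kx}\sin y\big)\in\Sph^3\subset\C^2 .
\end{equation}
It is a torus if $mk$ is odd and a Klein bottle otherwise.
Since $\tau_{1,1}$ is the Clifford torus and $\tau_{k,m}$ is congruent to $\tau_{m,k}$, we assume that $m>k$.

Penskoi \cite{penskoi} counted the Laplace eigenvalues of $\tau_{m,k}$ below $2$ by reducing to a Lam\'e equation.
For the Jacobi operator only special cases have, to our knowledge, been settled.
Morozov--Penskoi \cite{MP} proved that $\tau_{2,1}$ has index $7$ and nullity $5$.
Bernstein--Ketover \cite[Appendix B]{BK} studied the M\"obius bands bounded by a great circle which form one half of $\tau_{m,1}$ for even $m$.
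They computed the index and nullity for $m=2$.
For general $m$ they bounded the index and showed that the nullity is $1$ or $3$.

The difficulty with the general case is the following.
Separation of variables leads to an ordinary differential operator which has one relevant eigenvalue not accounted for by any Killing field.
An exceptional Jacobi field can appear when this eigenvalue is the square of an integer.
Estimates can exclude such a coincidence for a given pair $(m,k)$, but not for all pairs at once.

\subsection*{Brief discussion of results}

We set $\rho(y):=\sqrt{m^2\cos^2y+k^2\sin^2y}$, and for $m-k<s<m+k$ we define the complete elliptic integral
\begin{equation}
\label{Etheta}
\theta(s):=s\sqrt{\big((m+k)^2-s^2\big)\big(s^2-(m-k)^2\big)}\int_0^{\pi/2}\frac{dy}{\rho\,\big(s^2-(d\rho/dy)^2\big)} .
\end{equation}
The equation $\theta(s)=\pi/2$ has exactly one solution $\ell=\ell(m,k)$, and by \ref{Lell}
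\begin{equation}
\label{Ebounds}
\sqrt{m^2+2k^2}\ <\ \ell\ <\ \min\big\{\,m+k,\ \sqrt{2m^2+k^2}\,\big\}.
\end{equation}

\begin{theorem}[Main Theorem \ref{Tmain}]
\label{TA}
For all coprime $m>k\ge1$ the number $\ell$ is transcendental, the nullity of $\tau_{m,k}$ is $5$, and
$$
\ind(\tau_{m,k})=
\begin{cases}
2m-2+4\big\lfloor\frac{\ell+1}2\big\rfloor & \text{if $mk$ is odd,}\\[2pt]
2m-1+2\lfloor\ell\rfloor & \text{if $mk$ is even.}
\end{cases}
$$
Moreover every finite cover of $\tau_{m,k}$ has nullity $5$ and is isolated up to congruence.
\end{theorem}

For example, \eqref{Ebounds} gives $\ind(\tau_{3,2})=13$.
It also gives $\ind(\tau_{m,1})=4m$ for odd $m\ge3$ and $\ind(\tau_{m,1})=4m-1$ for even $m$.
The statement on covers fails for the Clifford torus (see \ref{Rcliff}).
For the M\"obius bands of \cite{BK} we find index $m$ and nullity $1$ (see \ref{Pband}).

Minimal surfaces in $\Sph^3$ are also critical for the Willmore energy, and we compute the corresponding index and nullity in \ref{CW}.
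This has the following consequence.

\begin{corollary}
\label{CA}
Among the surfaces $\tau_{m,k}$ with $m>k$, only the Klein bottle $\tau_{2,1}$ is Willmore stable.
The Willmore nullity of $\tau_{m,k}$ is $11$ if $m^2+k^2$ is a perfect square.
Otherwise it is $9$, and is entirely due to conformal transformations.
\end{corollary}

\subsection*{Outline of strategy and main ideas}

We decompose normal fields by their frequency $n$ in $x$.
The Jacobi equation then becomes $\Hcal\phi=n^2\phi$ for a Hill operator $\Hcal$ which does not depend on $n$.
As in \cite{KW,KZ}, we place the Killing Jacobi fields and the components of the normal in their symmetry classes,
and use their zeros to locate them in the spectrum.
The Killing fields give three of the five nonnegative eigenvalues of $\Hcal$.
The potential of $\Hcal$ has half the period of the metric, and this forces the other two to have a common value $\ell^2$.

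It remains to show that $\ell$ is not an integer.
The potential is an elliptic function with rational invariants, and the solutions of $\Hcal\phi=s^2\phi$ are meromorphic on $\C$.
If $s$ and the Floquet multiplier $e^{\ii\theta(s)}$ were both algebraic,
the potential and a solution would take values in a fixed number field at all multiples of the real period.
By the Schneider--Lang theorem they would then be algebraically dependent.
This is impossible because the solution grows exponentially along the imaginary axis.
Transcendence results of this kind are familiar in the theory of elliptic integrals of the third kind (see \cite{waldschmidt});
we give a direct proof of the case we need.

\subsection*{Organization of the presentation}

Section \ref{S:general} fixes the notation and states the two classical theorems we use.
Section \ref{S:basic} describes the geometry, the symmetries, and the known eigenfunctions of $\tau_{m,k}$.
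Section \ref{S:hill} determines the nonnegative spectrum of $\Hcal$, and Section \ref{S:trans} contains the transcendence argument.
The results stated above are proved in Section \ref{S:results}.

\section{General notation and conventions}
\label{S:general}

\subsection*{Jacobi and Willmore operators}

\begin{notation}[Index and nullity]
\label{Nind}
Consider a minimal immersion into $\Sph^3$ of a compact surface $M$, possibly one-sided.
Let $\nu$ be a unit normal on the universal cover and $A$ the second fundamental form.
We call a function $f$ on the universal cover \emph{admissible} if $f\nu$ descends to $M$.
The Jacobi operator $\Lcal:=\Delta+|A|^2+2$ acts on admissible functions, with Dirichlet conditions if $\partial M\ne\emptyset$.
We call $\lambda$ an eigenvalue of $\Lcal$ if $\Lcal f+\lambda f=0$ for some admissible $f\not\equiv0$.
The \emph{index} $\ind(M)$ is the number of negative eigenvalues, counted with multiplicity, and the \emph{nullity} is the dimension of $\ker\Lcal$.
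A Jacobi field is \emph{exceptional} if it is not the normal component of a Killing field of $\Sph^3$.
\end{notation}

For closed $M$ the Willmore energy is $\Wcal:=\int_M(1+H^2)$, where $2H$ is the trace of $A$.
At a minimal surface its second variation is $\frac12\int_M(\Lcal f)^2-\int_Mf\Lcal f$ \cite{weiner}.
On an eigenfunction with eigenvalue $\lambda$ this equals $\frac12\lambda(\lambda+2)\int_Mf^2$.
Hence the \emph{Willmore index} is the number of eigenvalues of $\Lcal$ in $(-2,0)$,
and the \emph{Willmore nullity} is the sum of the multiplicities of $-2$ and $0$.

\subsection*{Two classical theorems}

For ordinary differential operators we use the opposite sign convention: $\mu$ is an eigenvalue of $\Hcal$ if $\Hcal\phi=\mu\phi$.

\begin{theorem}[Oscillation theorem {\cite[Chapter 8, Theorem 3.1]{CL}}]
\label{Tosc}
Let $U$ be a smooth real function of period $L$.
The eigenvalues of $d^2/dt^2+U$ on functions of period $L$, listed with multiplicity, satisfy
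$$
\mu_0>\mu_1\ge\mu_2>\mu_3\ge\mu_4>\cdots .
$$
A real eigenfunction for $\mu_0$ has no zeros, and one for $\mu_{2j-1}$ or $\mu_{2j}$ has exactly $2j$ zeros in $[0,L)$.
\end{theorem}

A meromorphic function on $\C$ has \emph{finite order} if it is a quotient of entire functions of finite order.

\begin{theorem}[Schneider--Lang {\cite[Chapter III, \S1]{lang}}]
\label{TSL}
Let $K\subset\C$ be a number field and $f_1,\dots,f_r$ meromorphic functions on $\C$ of finite order.
Suppose that two of them are algebraically independent over $K$,
and that differentiation maps the ring $K[f_1,\dots,f_r]$ into itself.
Then there are only finitely many points at which all the $f_j$ are finite and take values in $K$.
\end{theorem}

\section{Basic geometry of $\tau_{m,k}$}
\label{S:basic}

From now on $m>k\ge1$ are coprime, and we write $a:=m+k$ and $b:=m-k$.

\subsection*{The metric and the Jacobi operator}

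By \eqref{EX} the induced metric is $\rho^2dx^2+dy^2$, and a unit normal is
\begin{equation}
\label{Enu}
\nu=\rho^{-1}\big(\ii k\,e^{\ii mx}\sin y,\ -\ii m\,e^{\ii kx}\cos y\big).
\end{equation}
We have $X_{xx}\cdot\nu=X_{yy}\cdot\nu=0$ and $X_{xy}\cdot\nu=-mk/\rho$.
Thus $X$ is minimal and $|A|^2=2m^2k^2\rho^{-4}$.

\begin{definition}[Conformal coordinates and Hill operators]
\label{Dt}
We define $t(y):=\int_0^y dy/\rho$ and $T:=t(\pi/2)$, and regard functions of $y$ also as functions of $t$.
Dots denote derivatives in $t$. We define
$$
V:=2\rho^2+2m^2k^2\rho^{-2},\qquad
\Hcal:=\frac{d^2}{dt^2}+V,\qquad
\Hcal_\nu:=\frac{d^2}{dt^2}+2m^2k^2\rho^{-2}.
$$
\end{definition}

The metric is then $\rho^2(dx^2+dt^2)$, and
\begin{equation}
\label{EL}
\rho^2\Lcal=\partial_x^2+\Hcal,\qquad \rho^2(\Lcal-2)=\partial_x^2+\Hcal_\nu .
\end{equation}
The maps $y\mapsto y+\pi$, $y\mapsto-y$, and $y\mapsto\pi-y$ preserve $\rho$.
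They correspond to $t\mapsto t+2T$, $t\mapsto-t$, and $t\mapsto2T-t$ respectively.

\subsection*{Symmetries and function decompositions}

We define
\begin{equation}
\label{Ej}
\jmath(y):=
\begin{cases}
y+\pi&\text{if $m$ and $k$ are odd,}\\
-y&\text{if $m$ is even,}\\
\pi-y&\text{if $k$ is even,}
\end{cases}
\qquad
\iota(x,y):=(x+\pi,\jmath(y)).
\end{equation}
Then $X\circ\iota=X$ and $\nu\circ\iota=(-1)^a\nu$.
The surface $\tau_{m,k}$ is the quotient of $\R^2$ by the group generated by $2\pi\Z^2$ and $\iota$, immersed by $X$.
Suppose that $n\in\Z$ and that $\phi(t)$ has period $4T$.
Then $e^{\ii nx}\phi$ is admissible if and only if
\begin{equation}
\label{Eadm}
\phi\circ\jmath=(-1)^{n+a}\phi .
\end{equation}
In this case we call the pair $(\phi,n)$ admissible.

\begin{lemma}[Counting by frequencies]
\label{Lcount}
Let $\{\phi_j\}$ be an orthogonal basis of eigenfunctions of $\Hcal$ of period $4T$, each even or odd under $\jmath$, with eigenvalues $\mu_j$.
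Then the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item
The index of $\tau_{m,k}$ is the number of admissible pairs $(\phi_j,n)$ with $n^2<\mu_j$.
The nullity is the number of those with $n^2=\mu_j$.
\item
With $\Hcal_\nu$ in place of $\Hcal$, these two numbers count the eigenvalues of $\Lcal$ which are less than $-2$ and equal to $-2$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a basis exists because both operators commute with $\jmath$.
The admissible products $e^{\ii nx}\phi_j$ form an orthogonal basis, with respect to $dx\,dt$, of the admissible $\C$-valued functions.
By \eqref{EL} they diagonalize the form $-\int\bar f\Lcal f$, or $-\int\bar f(\Lcal-2)f$ in case (ii), with diagonal entries of the sign of $n^2-\mu_j$.
The index and nullity of a form do not depend on the inner product used to diagonalize it, and are unchanged by complexification.
\end{proof}

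\subsection*{Jacobi fields and normal components}

\begin{definition}
\label{Dpqv}
We define the functions
\begin{gather*}
p:=\rho+\frac{mk}\rho=a\,\frac{m\cos^2y+k\sin^2y}{\rho},\qquad
q:=\rho-\frac{mk}\rho=b\,\frac{m\cos^2y-k\sin^2y}{\rho},\\
v:=\frac{d\rho}{dy}=-ab\,\frac{\sin y\cos y}{\rho},\qquad P:=v^2,
\end{gather*}
and the monic cubic polynomial $R(u):=u(a^2-u)(b^2-u)$.
\end{definition}

\begin{lemma}[Basic identities]
\label{Lpqv}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item\label{Lpqv1}
$p^2=a^2-P$, \ $q^2=b^2-P$, \ and \ $V=p^2+q^2=a^2+b^2-2P$.
\item\label{Lpqv2}
$\Hcal p=a^2p$, \ $\Hcal q=b^2q$, \ and \ $\Hcal v=0$.
\item\label{Lpqv3}
$p,q,v$ have period $2T$, $p$ is positive, and each of $q,v$ has exactly one zero in $[jT,(j+1)T)$ for every $j\in\Z$.
\item\label{Lpqv4}
$\dot P^2=4R(P)$ and $\ddot P=2R'(P)$.
The function $P$ is even and has period $T$.
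It satisfies $0\le P\le b^2$ and $P(0)=\dot P(0)=0$.
\item\label{Lpqv5}
$\rho(T-t)=mk/\rho(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho^2v^2=(m^2-\rho^2)(\rho^2-k^2)$, and so $P=m^2+k^2-\rho^2-m^2k^2\rho^{-2}$.
This gives \ref{Lpqv1}.
From $\dot\rho=\rho v$ we obtain the first two of the equations
\begin{equation}
\label{Etop}
\dot p=vq,\qquad \dot q=vp,\qquad \dot v=-pq,
\end{equation}
and the third follows by differentiating $p^2+v^2=a^2$.
Therefore $\ddot p=(v^2-q^2)p$, $\ddot q=(v^2-p^2)q$, and $\ddot v=-(p^2+q^2)v$.
Together with \ref{Lpqv1} this proves \ref{Lpqv2}.

Statement \ref{Lpqv3} holds because $\rho$ varies strictly monotonically between $m$ and $k$ on each $[jT,(j+1)T]$.

By \eqref{Etop} we have $\dot P=-2vpq$, which gives both differential equations in \ref{Lpqv4}.
Since $P=\dot P=0$ at $t=0$ and at $t=T$, uniqueness for the second order equation shows that $P$ is even and has period $T$.
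The bounds on $P$ follow from \ref{Lpqv1}.

Finally \ref{Lpqv1} and \ref{Lpqv4} give $p(T-t)=p(t)$, so $\rho(T-t)$ equals $\rho(t)$ or $mk/\rho(t)$.
By analyticity the same alternative holds for all $t$.
At $t=0$ it is the second one, which proves \ref{Lpqv5}.
\end{proof}

\begin{lemma}[Killing fields and the normal]
\label{LJnu}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item\label{LJnu1}
The normal components of the Killing fields of $\Sph^3$ form the five-dimensional space spanned by
$$
p\cos ax,\qquad p\sin ax,\qquad q\cos bx,\qquad q\sin bx,\qquad v .
$$
\item\label{LJnu2}
The functions $1/\rho$, $\sin y/\rho$, and $\cos y/\rho$ are eigenfunctions of $\Hcal_\nu$, with eigenvalues $m^2+k^2$, $m^2$, and $k^2$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates $(z_1,z_2)$ on $\C^2$ the Killing fields are spanned by
$$
(\ii z_1,0),\quad (0,\ii z_2),\quad (cz_2,-\bar cz_1),\quad (c\bar z_2,-c\bar z_1)\qquad(c\in\C).
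$$
By \eqref{Enu} the normal components of the first two are nonzero multiples of $v$.
Those of the last two are $\Re(-\ii\bar c\,e^{\ii bx})\,q/b$ and $\Re(-\ii c\,e^{-\ii ax})\,p/a$.
This proves \ref{LJnu1}.

By \eqref{Etop} the second derivative of $1/\rho$ is $(v^2+pq)/\rho$, which equals $(m^2+k^2-2m^2k^2\rho^{-2})/\rho$.
This gives the first eigenfunction in \ref{LJnu2}.
The other two come from \eqref{Enu}, \eqref{EL}, and the identity $\Delta\nu+|A|^2\nu=0$, which holds on every minimal surface in $\Sph^3$.
\end{proof}

\section{The Jacobi equation at a fixed frequency}
\label{S:hill}

\subsection*{Explicit solutions}

By \ref{Lpqv} the equation $\Hcal\phi=s^2\phi$ is a Lam\'e equation.
The solutions below are the classical ones of Hermite \cite[Chapter XXIII]{WW}.

\begin{definition}
\label{Dphi}
For $s\in(b,a)$ we define
$$
w:=\sqrt{-R(s^2)},\qquad \Phi:=s^2-P,\qquad
\vartheta(t):=\int_0^t\frac w\Phi\,dt,\qquad \phi_s:=\Phi^{1/2}e^{\ii\vartheta}.
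$$
\end{definition}

Note that $w>0$, that $\Phi>0$ on $\R$, and that $\vartheta(T)$ is the number $\theta(s)$ in \eqref{Etheta}.

\begin{lemma}[Floquet solutions]
\label{Lphi}
For $s\in(b,a)$ we have
$$
\Hcal\phi_s=s^2\phi_s,\qquad \phi_s(t+T)=e^{\ii\theta(s)}\phi_s(t),\qquad \phi_s(-t)=\overline{\phi_s(t)} .
$$
Every real solution of $\Hcal\phi=s^2\phi$ has the form $c\,\Phi^{1/2}\sin(\vartheta+c')$ with $c,c'\in\R$.
\end{lemma}

\begin{proof}
Since $\Phi\dot\vartheta=w$ is constant, \ref{Lpqv}\ref{Lpqv4} gives
$$
\Phi^2\,\frac{\ddot\phi_s}{\phi_s}=\tfrac12\Phi\ddot\Phi-\tfrac14\dot\Phi^2-w^2=-\Phi R'(P)-R(P)+R(P+\Phi).
$$
By Taylor's formula for the cubic $R$, the right hand side equals $\Phi^2\big(\frac12R''(P)+\Phi\big)$.
Hence $\ddot\phi_s/\phi_s=3P-a^2-b^2+\Phi=s^2-V$.
The next two identities hold because $\Phi$ is even and has period $T$.
The last statement follows since $\Re\phi_s$ and $\Im\phi_s$ are linearly independent.
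\end{proof}

\subsection*{The nonnegative spectrum}

\begin{prop}[Spectrum of $\Hcal$ for any even number of periods]
\label{Pspec}
For even $N>0$ the nonnegative eigenvalues of $\Hcal$ on functions of period $NT$ are the following.
\begin{enumerate}[label=\emph{(\roman*)}]
\item
The simple eigenvalues $a^2$, $b^2$, and $0$, with eigenfunctions $p$, $q$, and $v$.
\item
The numbers $s^2$ with $s\in(b,a)$ and $N\theta(s)\in2\pi\Z$.
Each is double, and its real eigenfunctions have $N\theta(s)/\pi$ zeros in $[0,NT)$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply \ref{Tosc} and \ref{Lpqv}\ref{Lpqv2},\ref{Lpqv3}.
Since $p>0$, we have $\mu_0=a^2$.
Each of $q,v$ has $N$ zeros in $[0,NT)$, and $b^2>0$, so $\mu_{N-1}=b^2$ and $\mu_N=0$.
By the strict inequalities in \ref{Tosc}, these three eigenvalues are simple and all other nonnegative eigenvalues lie in $(b^2,a^2)$.

For $s\in(b,a)$ the function $\vartheta$ is strictly increasing and satisfies $\vartheta(t+NT)=\vartheta(t)+N\theta(s)$.
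Hence $\Phi^{1/2}\sin(\vartheta+c')$ has period $NT$ if and only if $N\theta(s)\in2\pi\Z$, whatever $c'$ is.
It then has $N\theta(s)/\pi$ zeros in $[0,NT)$, and (ii) follows from \ref{Lphi}.
\end{proof}

\begin{lemma}[The critical frequency]
\label{Lell}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item\label{Lell1}
There is exactly one $\ell\in(b,a)$ with $\theta(\ell)=\pi/2$.
For $s\in(b,a)$ we have $s<\ell$ if and only if $\theta(s)>\pi/2$.
\item\label{Lell2}
The nonnegative eigenvalues of $\Hcal$ on functions of period $4T$, and corresponding eigenfunctions, are given in the table.
The last three rows record the signs acquired under the maps indicated.
$$
\begin{array}{l|ccccc}
\text{eigenvalue}&a^2&\ell^2&\ell^2&b^2&0\\
\text{eigenfunction}&p&\Re\phi_\ell&\Im\phi_\ell&q&v\\ \hline
t\mapsto t+2T&+&-&-&+&+\\
t\mapsto-t&+&+&-&+&-\\
t\mapsto2T-t&+&-&+&+&-
\end{array}
$$
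\item\label{Lell3}
$\ell$ satisfies \eqref{Ebounds}.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $N=4$ in \ref{Pspec}.
The eigenvalues in $(b^2,a^2)$ are $\mu_1$ and $\mu_2$, and their eigenfunctions have two zeros.
Hence $\mu_1=\mu_2=\ell^2$ with $\theta(\ell)=\pi/2$.
Conversely $\theta(s)=\pi/2$ makes $s^2$ an eigenvalue, so $s=\ell$.
The real solutions of $\Hcal\phi=s^2\phi$ have zeros of asymptotic density $\theta(s)/(\pi T)$.
By Sturm comparison $\theta$ is therefore nonincreasing, which completes the proof of \ref{Lell1}.
The signs in \ref{Lell2} follow from \ref{Dpqv} and \ref{Lphi}.

The functions $\sin y/\rho$ and $\cos y/\rho$ have two zeros in $[0,4T)$.
By \ref{Tosc} and \ref{LJnu}\ref{LJnu2}, the second and third largest eigenvalues of $\Hcal_\nu$ are thus $m^2$ and $k^2$.
The difference $\Hcal-\Hcal_\nu=2\rho^2$ lies between $2k^2$ and $2m^2$, strictly so except at isolated points.
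The min-max principle gives $\mu_1>m^2+2k^2$ and $\mu_2<k^2+2m^2$.
Since also $\ell<a$, this proves \ref{Lell3}.
\end{proof}

For $k=1$ the bound $\ell^2<2m^2+k^2$ is the one used in \cite{BK}.

\section{Transcendence of the Floquet multiplier}
\label{S:trans}

\subsection*{Extension to the complex plane}

\begin{lemma}[Meromorphic extensions]
\label{Lext}
For $s\in(b,a)$ the functions $P$, $\dot P$, $\phi_s$, and $\dot\phi_s$ extend to meromorphic functions of $t\in\C$ of finite order.
There are $\beta>0$ and $\Lambda\in\C$ with $0<|\Lambda|<1$ such that
$$
P(t+\ii\beta)=P(t),\qquad \phi_s(t+\ii\beta)=\Lambda\,\phi_s(t).
$$
\end{lemma}

\begin{proof}
We use standard facts on the Weierstrass functions $\wp,\zeta,\sigma$ \cite[Chapter XX]{WW}.
Let $c:=(a^2+b^2)/3$.
The cubic $4R(u+c)$ has no quadratic term, and it has three distinct real roots, the least of which is $-c$.
So there is a Weierstrass function with $(\wp')^2=4R(\wp+c)$, and its period lattice is rectangular.
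Let $\ii\beta$, with $\beta>0$, generate its imaginary periods.
Then $\wp(\ii\beta/2)=-c$ and $\wp'(\ii\beta/2)=0$.
On the imaginary axis, away from its poles, $\wp$ is real and at most $-c$.

Let $z:=t+\ii\beta/2$.
By \ref{Lpqv}\ref{Lpqv4} the functions $P(t)$ and $\wp(z)+c$ solve the same initial value problem, so they agree.
This extends $P$ to an elliptic function with period $\ii\beta$, which is nonpositive on the imaginary axis away from its poles.

Since $4R(s^2)=-4w^2$, there is $\alpha\in\C$ with $\wp(\alpha)+c=s^2$ and $\wp'(\alpha)=2\ii w$.
By \ref{Dphi} and the addition formula for $\zeta$, we have for real $t$
\begin{equation}
\label{Elog}
\frac{\dot\phi_s}{\phi_s}=\frac12\,\frac{\dot P-2\ii w}{P-s^2}
=\frac12\,\frac{\wp'(z)-\wp'(\alpha)}{\wp(z)-\wp(\alpha)}=\zeta(z+\alpha)-\zeta(z)-\zeta(\alpha).
\end{equation}
Thus $\phi_s$ is a constant multiple of $e^{-\zeta(\alpha)z}\sigma(z+\alpha)/\sigma(z)$.
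Since $\sigma$ is entire of order $2$, the first assertion follows.

The function in \eqref{Elog} has period $\ii\beta$, so $\phi_s(t+\ii\beta)=\Lambda\phi_s(t)$ for a constant $\Lambda\ne0$.
The meromorphic function $G:=\phi_s^2/\Phi$ satisfies $G(0)=1$ and $\dot G/G=2\ii w/\Phi$.
On the imaginary axis $\Phi\ge s^2$ away from the poles of $P$.
Hence $1/\Phi$ is holomorphic near that axis, and is positive on it except at those poles.
Integrating along the axis we obtain
$$
\Lambda^2=G(\ii\beta)=\exp\Big(-2w\int_0^\beta\frac{dr}{\Phi(\ii r)}\Big)\in(0,1).
\qedhere
$$
\end{proof}

\begin{corollary}[Algebraic independence]
\label{Cindep}
For $s\in(b,a)$ the functions $P$ and $\phi_s$ are algebraically independent over $\C$.
\end{corollary}

\begin{proof}
Suppose that $F(P,\phi_s)\equiv0$ for a polynomial $F$, and fix $t\in\R$.
By \ref{Lext} the polynomial $F(P(t),\cdot\,)$ vanishes at the numbers $\Lambda^j\phi_s(t)$ with $j\in\Z$.
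These are distinct, because $\phi_s(t)\ne0$ and $|\Lambda|\ne1$.
So $F(P(t),\cdot\,)$ is the zero polynomial.
Since $P$ takes infinitely many values on $\R$, we conclude that $F=0$.
\end{proof}

\subsection*{Algebraic frequencies}

\begin{prop}[Transcendence of the multiplier]
\label{Ptrans}
If $s\in(b,a)$ is algebraic, then $e^{\ii\theta(s)}$ is transcendental.
In particular $\theta(s)/\pi$ is then irrational.
Moreover $\ell$ is transcendental.
\end{prop}

\begin{proof}
Suppose that $s$ and $e^{\ii\theta(s)}$ are both algebraic.
Since $w^2=-R(s^2)$, the field $K:=\Q\big(s,\ii w,e^{\ii\theta(s)}\big)$ is a number field.
By \ref{Lpqv} and \ref{Lphi} we have
$$
\ddot P=2R'(P),\qquad \ddot\phi_s=\big(s^2-a^2-b^2+2P\big)\phi_s .
$$
So differentiation maps the ring $K[P,\dot P,\phi_s,\dot\phi_s]$ into itself.
Its generators have finite order by \ref{Lext}, and two of them are algebraically independent by \ref{Cindep}.
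On the other hand, for every $j\in\Z$ we have
$$
P(jT)=\dot P(jT)=0,\qquad
\phi_s(jT)=s\,e^{\ii j\theta(s)},\qquad
\dot\phi_s(jT)=\frac{\ii w}{s}\,e^{\ii j\theta(s)} .
$$
All these values lie in $K$, which contradicts \ref{TSL}.
The last statement follows because $e^{\ii\theta(\ell)}=\ii$.
\end{proof}

\section{Results for the Lawson surfaces $\tau_{m,k}$}
\label{S:results}

\subsection*{Jacobi fields on finite covers}

\begin{prop}[No exceptional Jacobi fields]
\label{Pcover}
Every finite cover of $\tau_{m,k}$ has nullity $5$, and none of its Jacobi fields is exceptional.
\end{prop}

\begin{proof}
The cover is the quotient of $\R^2$ by a group which contains $2\pi d\,\Z^2$ for some positive integer $d$.
A Jacobi field on it lifts to a solution $f$ of $\Lcal f=0$ with period $2\pi d$ in $x$ and period $4dT$ in $t$.
We expand $f=\sum_s e^{\ii sx}f_s(t)$, where $s$ ranges over $d^{-1}\Z$.
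By \eqref{EL} we have $\Hcal f_s=s^2f_s$.

We apply \ref{Pspec} with $N=4d$.
Its second alternative is excluded by \ref{Ptrans}, because $s$ is rational.
So $f_s=0$ unless $|s|$ is $a$, $b$, or $0$, and in these cases $f_s$ is a multiple of $p$, $q$, or $v$ respectively.
The proof is completed by \ref{LJnu}\ref{LJnu1}.
\end{proof}

\begin{remark}[The Clifford torus]
\label{Rcliff}
The assumption $m\ne k$ is needed.
For $m=k=1$ we have $\Lcal=\partial_x^2+\partial_y^2+4$, and $\cos\frac{6x+8y}5$ is an exceptional Jacobi field on a finite cover.
\end{remark}

\subsection*{The Lawson bands}

For $k=1$ and even $m$, let $B_m$ be the quotient of the strip $\{|y|\le\pi/2\}$ by $\iota$, immersed by $X$.
It is a M\"obius band, and its boundary is mapped bijectively onto a great circle.
These are the bands denoted by $\bar\tau_{1,m}$ in \cite{BK}.

\begin{prop}[Index and nullity of the bands]
\label{Pband}
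For even $m$ the index of $B_m$ is $m$ and its nullity is $1$.
\end{prop}

\begin{proof}
The proof of \ref{Lcount} applies with the Dirichlet eigenfunctions of $\Hcal$ on $[-T,T]$.
By odd reflection these are the eigenfunctions of period $4T$ which are odd under $t\mapsto2T-t$.
By \ref{Lell}\ref{Lell2} the ones with nonnegative eigenvalue are $\Re\phi_\ell$ and $v$.
By \eqref{Eadm} the first is paired with odd $n$ and the second with even $n$.
Now \eqref{Ebounds} gives $m<\ell<m+1$.
So there are $m$ odd integers with $n^2<\ell^2$, and none with $n^2=\ell^2$.
The pair $(v,0)$ gives the only Jacobi field.
\end{proof}

\subsection*{Eigenvalues not exceeding $-2$}

\begin{lemma}[Spectrum of $\Hcal_\nu$]
\label{LHnu}
The nonnegative eigenvalues of $\Hcal_\nu$ on functions of period $4T$ are $m^2+k^2$, $m^2$, and $k^2$, and each is simple.
\end{lemma}

\begin{proof}
We decompose by parity under $t\mapsto-t$ and $t\mapsto2T-t$.
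This gives four problems on $[0,T]$, with a Dirichlet or a Neumann condition at each end.
We have $\Hcal_\nu\le\Hcal-2k^2$.
By \ref{Lell}\ref{Lell2}, the operator $\Hcal_\nu$ therefore has no nonnegative eigenvalue for the Dirichlet problem,
and at most one for each of the two mixed problems.
In view of \ref{LJnu}\ref{LJnu2}, it remains to exclude a second nonnegative eigenvalue for the Neumann problem.

Suppose that there is one.
Substituting $T-t$ for $t$ and using \ref{Lpqv}\ref{Lpqv5}, we see that the form
$$
\int_0^T\big(\dot\phi^2-2\rho^2\phi^2\big)\,dt=\int_0^{\pi/2}\big(\phi_y^2-2\phi^2\big)\rho\,dy
$$
is nonpositive on a two-dimensional space of functions.
So for some $\lambda\in(0,2]$ the equation $(\rho\phi_y)_y+\lambda\rho\phi=0$ has a nonconstant solution on $[0,\pi/2]$ satisfying Neumann conditions.
The function $\psi:=\rho\phi_y\not\equiv0$ vanishes at both ends and satisfies
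$$
\rho\,\big(\psi_y/\rho\big)_y+\lambda\psi=0 .
$$
The function $\psi_0:=\sin2y$ satisfies the same equation with $\lambda$ replaced by $4-(m^2-k^2)\rho^{-2}\cos2y$.
This coefficient is at least $3$, because $(m^2-k^2)\cos2y\le m^2\cos^2y\le\rho^2$.
By Sturm comparison $\psi_0$ has a zero in $(0,\pi/2)$, which is false.
\end{proof}

\begin{prop}[Eigenvalues of $\Lcal$ not exceeding $-2$]
\label{Plow}
Let $n_0$ be the number of integers $n\equiv m+k\pmod2$ with $n^2\le m^2+k^2$.
Then $\Lcal$ has $m+k+2+n_0$ eigenvalues $\le-2$ on $\tau_{m,k}$.
The multiplicity of $-2$ is $6$ if $m^2+k^2$ is a perfect square, and $4$ otherwise.
\end{prop}

\begin{proof}
We apply \ref{Lcount}(ii) and \ref{LHnu}.
By \eqref{Eadm}, the functions $1/\rho$, $\sin y/\rho$, and $\cos y/\rho$ are paired with the integers $n$ congruent modulo $2$ to $m+k$, $m$, and $k$ respectively.
They contribute $n_0$, $m+1$, and $k+1$ eigenvalues $\le-2$.
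The eigenvalue $-2$ occurs twice for $\sin y/\rho$ and twice for $\cos y/\rho$.
It occurs twice for $1/\rho$ if $m^2+k^2=n^2$ for an integer $n$, since such an $n$ has the parity of $m+k$.
Otherwise it does not occur for $1/\rho$.
\end{proof}

\subsection*{Conclusion on index and nullity}

\begin{theorem}[Main Theorem]
\label{Tmain}
For all coprime $m>k\ge1$ the number $\ell$ is transcendental and the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item
$\ind(\tau_{m,k})=2m-2+4\lfloor(\ell+1)/2\rfloor$ if $mk$ is odd, and
$\ind(\tau_{m,k})=2m-1+2\lfloor\ell\rfloor$ if $mk$ is even.
\item
$\tau_{m,k}$ and each of its finite covers have nullity $5$ and no exceptional Jacobi fields.
\item
Any minimal immersion which is sufficiently $C^{2,\alpha}$-close to one of these surfaces differs from it by a rotation of $\Sph^3$ and a reparametrization.
\end{enumerate}
\end{theorem}

\begin{proof}
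The transcendence of $\ell$ is \ref{Ptrans}, and (ii) is \ref{Pcover}.

For (i) we apply \ref{Lcount} to the table in \ref{Lell}\ref{Lell2}.
The functions $p$ and $q$ are even under $\jmath$, so they are paired with $n\equiv a\equiv b\pmod2$.
They contribute $(a-1)+(b-1)=2m-2$ to the index, while $v$ contributes nothing.
If $mk$ is odd, then $a$ is even and both $\Re\phi_\ell$ and $\Im\phi_\ell$ are odd under $\jmath$.
Each is paired with the odd $n$, and each contributes $2\lfloor(\ell+1)/2\rfloor$ because $\ell\notin\Z$.
If $mk$ is even, then one of the two is even under $\jmath$ and the other is odd.
Every $n\in\Z$ is then paired with exactly one of them, and together they contribute $2\lfloor\ell\rfloor+1$.

For (iii) we write nearby immersions as normal graphs.
By the implicit function theorem, the small graphs whose mean curvature lies in $\ker\Lcal$ form a five-dimensional manifold.
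Orthogonal projection maps it diffeomorphically onto a neighborhood of $0$ in $\ker\Lcal$, and it contains all small minimal graphs.
By (ii) there is a five-dimensional space of Killing fields whose normal components fill $\ker\Lcal$.
The rotations they generate give a five-parameter family of minimal graphs, whose projection to $\ker\Lcal$ is a local diffeomorphism at the origin.
This family therefore exhausts the manifold near $0$.
\end{proof}

\begin{remark}[Evaluating the index]
By \ref{Lell}\ref{Lell1}, whether an integer $n\in(b,a)$ is less than $\ell$ is decided by comparing $\theta(n)$ with $\pi/2$.
By \ref{Ptrans} these two numbers are never equal, so a computation of finite precision always suffices.
\end{remark}

\begin{corollary}[Willmore index and nullity]
\label{CW}
With $n_0$ as in \ref{Plow}, the Willmore index of $\tau_{m,k}$ is
$$
\ind(\tau_{m,k})-(m+k+2)-n_0 ,
$$
and it vanishes only for $(m,k)=(2,1)$.
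The Willmore nullity is $11$ if $m^2+k^2$ is a perfect square.
Otherwise it is $9$, and the null space consists of the normal components of the conformal Killing fields.
\end{corollary}

\begin{proof}
The formula and the nullities follow from \ref{Tmain}, \ref{Plow}, and the discussion after \ref{Nind}.
The normal components of the conformal Killing fields are spanned by the five functions in \ref{LJnu}\ref{LJnu1} and the four components of $\nu$.

Since $m^2+k^2<a^2$, we have $n_0\le m+k-1$.
Since $\ell>m$, we have $\ind(\tau_{m,k})\ge4m-1$.
So the Willmore index is at least $2(m-k-1)$, which is positive unless $m=k+1$.
If $m=k+1$ and $k\ge2$, then $mk$ is even and $\ell^2>m^2+2k^2\ge(m+1)^2$.
Hence $\ind(\tau_{m,k})\ge4m+1$ and the Willmore index is at least $2$.
For $(m,k)=(2,1)$ it equals $7-5-2=0$.
\end{proof}

\end{document}
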